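# Harmonic Spinors on Multi-centre Self-dual Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the $L^2$ harmonic spinors on LeBrun's hyperbolic $n$-centre metrics, for any position of the centres and any Abelian connection with $L^2$ harmonic curvature. The solutions are residues of sections over a spectral curve, which is in general reducible and non-reduced, and we prove that there are no others. The metrics are conformal to edge-cone metrics on $nP^2(\mathbb C)$, which for $n=1$ include the Einstein family studied by Franchetti. We find the exact condition under which the edge-cone $L^2$ kernel is finite-dimensional, correcting the known one-centre classification. The construction also gives all the $L^2$ harmonic spinors on multi-Taub-NUT spaces when the asymptotic holonomy is non-trivial.

## 1 Introduction

Harmonic spinors are known explicitly on only a few curved 4-manifolds, among them Taub-NUT [18, 13], Taub-bolt [8] and Eguchi-Hanson [10]. In these examples an isometric $SU(2)$ action reduces the Dirac equation to ODEs.

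Franchetti [7] applied this reduction to Abreu's Einstein metrics [1], which have cone angle $2\pi\beta$ along a line in $P^2(\mathbb C)$. Twisting by a self-dual connection of charge $p$, he obtained explicit harmonic spinors and compared their number with index theorems. He also conjectured that the curvature of the connection is the only $L^2$ harmonic form, up to scale.

Up to a conformal factor, these metrics are the case $n=1$ of LeBrun's $n$-centre metrics $g$ [16]. Atiyah and LeBrun [4] showed that $g$ is conformal to an edge-cone metric $\hat g$ on $nP^2(\mathbb C)$. For generic centres and $n\ge3$ the only continuous symmetry is a circle, so the Dirac equation remains a PDE in three variables.

In this paper we solve it. We first show that the $L^2$ harmonic 2-forms form an $n$-dimensional space, which proves the conjecture of [7]. The corresponding connections are labelled by real charges $p_1,\dots,p_n$, all congruent modulo $\mathbb Z$ to a number $p$. Let $[x]$ be the greatest integer strictly smaller than $x$. Our results are the following.

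1. The $L^2$ harmonic spinors of $g$ are given by the residue formula (5.6), whose input is a solution of a finite linear system. They form a space of dimension
$$\sum_{j=1}^n \tfrac12\,[|p_j|]\big([|p_j|]+1\big).\tag{1.1}$$
2. If $\operatorname{dist}(p,\mathbb Z)\ge\beta/2$, their rescalings are all the $L^2$ harmonic spinors of $\hat g$. Otherwise the $L^2$ kernel for $\hat g$ is infinite-dimensional. In particular, for $\beta>0$ the list in [7] is complete exactly in the first case.
3. The first statement also holds on multi-Taub-NUT spaces if $p\notin\mathbb Z$.

The closest earlier work is that of Lamy-Poirier [15], who found a residue formula for Dirac zero modes of Abelian monopoles in $\mathbb R^3$. It is explicit for charges $\pm1$ at generic positions. Other configurations are left to a limiting process, and the expected number of solutions is used without proof. Braden, Cherkis and Quinones [5] studied the corresponding spectral curve for generically placed unit charges. We take the idea of a residue formula from [15]. Our problem requires multiple charges of both signs, a hyperbolic base, collinear centres and a proof of completeness.

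We also use Kronheimer's reduction to singular monopoles [14], the twistor theory of geodesics [11, 3, 17], and Killing spinors, which were applied to hyperbolic monopoles in [9]. Index formulae for multi-Taub-NUT spaces and for singular monopoles are given in [6] and [19]. They do not produce the solutions, and we do not rely on them. The threshold in the second statement is the geometric Witt condition of [2].

Section 2 reduces the Dirac operator to three dimensions. Section 3 introduces the metrics. Section 4 classifies the connections and excludes right-handed solutions. Section 5 constructs and counts the harmonic spinors, and then treats the edge-cone and Ricci-flat metrics.

## 2 The Twisted Dirac Operator on Gibbons-Hawking Spaces

### 2.1 Metric and Connection Form

Let $V>0$ be a harmonic function on an oriented spin 3-manifold with metric $h$. Consider a circle bundle with fibre coordinate $\tau$ of period $2\pi$ and connection form $\vartheta=d\tau+\alpha$, where $d\vartheta=*dV$. We set
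$$g=Vh+V^{-1}\vartheta^2,\qquad \mathrm{vol}=V\,\vartheta\wedge\mathrm{vol}_h .\tag{2.1}$$
Complete an oriented orthonormal coframe $e^a$ of $h$ by $e^4=\vartheta/V$, and put $v=d\log V$. The Levi-Civita connection of $g/V$ is
$$\omega_{ab}=\omega^h_{ab}-\tfrac12\epsilon_{abc}v_c\,e^4,\qquad \omega_{4a}=-v_a e^4+\tfrac12\epsilon_{abc}v_c\,e^b.\tag{2.2}$$

### 2.2 Self-dual 2-forms

Let $U$ be harmonic and $*dA_U=-dU$. Then
$$\mathcal A=\frac UV\,\vartheta+A_U,\qquad \mathcal F_U=d\mathcal A=d(U/V)\wedge\vartheta-V*d(U/V).\tag{2.3}$$
The form $\mathcal F_U$ is self-dual, and it vanishes exactly when $U/V$ is constant. With $\Delta=-\nabla^*\nabla$,
$$\mathcal F_U\wedge\mathcal F_U=2V|d(U/V)|_h^2\,\vartheta\wedge\mathrm{vol}_h=\Delta(U^2/V)\,\vartheta\wedge\mathrm{vol}_h.\tag{2.4}$$

### 2.3 The Dirac Operator

Write $\sigma$ for Hermitian Clifford multiplication on the base, with $\sigma_1\sigma_2\sigma_3=i$. Take
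$$\gamma_a=\begin{pmatrix}0&\sigma_a\\ \sigma_a&0\end{pmatrix},\qquad\gamma_4=\begin{pmatrix}0&i\\-i&0\end{pmatrix},$$
and write a spinor as $(\psi_L,\psi_R)^T$. Twist by $\mathcal A$ and restrict to the Fourier mode $e^{-il\tau}$. Such a spinor descends to the base, where it couples to
$$A=A_U+l\alpha,\qquad \Phi=U-lV,\qquad *dA=-d\Phi.\tag{2.5}$$
Let $D=\sigma_a\nabla_a$ be the Dirac operator of $h$ twisted by $A$.

The terms containing $v$ in (2.2) contribute $-\frac12v_a\gamma_a+\frac18\epsilon_{abc}v_c\gamma_4\gamma_a\gamma_b$ to the Dirac operator of $g/V$. That operator therefore acts on $\psi_L$ and $\psi_R$ as
$$D\pm\Phi+\left(-\tfrac12\pm\tfrac14\right)\sigma(v),$$
with the upper signs for $\psi_L$. Passing to $g$ multiplies it by $V^{-5/4}$ on the left and by $V^{3/4}$ on the right. Hence the Dirac operator of $g$ is
$$\psi_L\mapsto V^{-1}(D+\Phi)(V^{1/2}\psi_L),\qquad \psi_R\mapsto V^{-1/2}(D-\Phi)\psi_R.\tag{2.6}$$

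## 3 A Family of Self-dual Metrics

Let $h$ be the metric of curvature $-1$ on $H^3$. Choose $n\ge1$ distinct centres $x_j$. Denote by $r_j$ the distance from $x_j$ and by $r$ the distance from an origin. For $\beta>0$ take
$$V=\frac1\beta+\sum_jG_j,\qquad G_j=\frac1{e^{2r_j}-1}.\tag{3.1}$$

We use the following facts from [16, 4]. Adding a point over each centre gives a smooth, complete, simply connected, half-conformally-flat manifold $(M,g)$, which projects smoothly to $H^3$. The metric $\operatorname{sech}^2(r)\,g$ extends to $nP^2(\mathbb C)=M\cup\Sigma$ with cone angle $2\pi\beta$ along a 2-sphere $\Sigma$ of self-intersection $n$.

The spin structure pulled back from $H^3$ extends over the added points. We write
$$\hat g=\Lambda^2g$$
for any smooth $\Lambda>0$ comparable to $e^{-r}$. For $n=1$, $2g$ is the hyperbolic Taub-NUT metric of [7] with $L=1/2$. For $0<\beta<2$ the Einstein metric of [7] is one of the $\hat g$.

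Represent $x\in H^3$ by a positive Hermitian $2\times2$ matrix $X$ of determinant one, with $h=\frac12\operatorname{tr}(X^{-1}dX)^2$ and origin $X=1$. The spinor bundle is $H^3\times\mathbb C^2$, with
$$|\lambda|_X^2=\lambda^\dagger X\lambda,\qquad \sigma=-X^{-1}dX,\qquad\nabla=d+\tfrac12X^{-1}dX.$$
Constant sections are Killing spinors:
$$\nabla_v\lambda=-\tfrac12\sigma(v)\lambda .\tag{3.2}$$

For $x\ne x_j$ the matrix $X_j^{-1}X$ has eigenvalues $e^{\pm r_j}$. Let $e_j^\pm(x)$ be corresponding eigenvectors, of unit length for $X_j$, with $\det(e_j^+,e_j^-)=1$. Let $E_j$ be the line bundle spanned by $e_j^-$, with the connection $A_j$ obtained by $X_j$-orthogonal projection. Then $*dA_j=-dG_j$, see Appendix A.

The matrix $\hat X=X/\operatorname{tr}X$ identifies $H^3$ with an open ball, whose boundary consists of the projections of rank one. The eigenvalues of $X_j^{-1}\hat X$ remain distinct on the boundary. Thus $E_j$, $A_j$ and $G_j$ extend smoothly to it.

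## 4 Twisting the Dirac Operator

The forms $\mathcal F_{G_j}$ are linearly independent, and they are $L^2$ by (2.4). They are also smooth on $M$. Indeed, near a centre we may subtract a multiple of $V$ from $U$ to make it smooth, and $\vartheta/V$ is dual to the smooth vector field $\partial_\tau$.

These forms span the closed and coclosed $L^2$ 2-forms. Let $\mathcal F$ be such a form. The conditions are conformally invariant, and the edge-cone metric is uniformly equivalent to a smooth metric on $nP^2(\mathbb C)$. So $\mathcal F$ and $*\mathcal F$ are $L^2$ for the smooth metric. Since $\Sigma$ has codimension two, there are cut-offs vanishing near $\Sigma$ and tending to one whose gradients tend to zero in $L^2$. Both forms are therefore closed as currents on $nP^2(\mathbb C)$.

If $\mathcal F$ is cohomologically trivial, it has a primitive in the Sobolev space $W^{1,2}$. Smooth approximation of the primitive gives $\int\mathcal F\wedge*\mathcal F=0$. The space in question thus injects into $H^2(nP^2(\mathbb C))=\mathbb R^n$, as claimed. For $n=1$ this proves the conjecture of [7]. General results on harmonic forms of edge metrics can be found in [12].

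Write the general such form as $\mathcal F_U$ with $U=-\sum p_jG_j$. Its flux through the sphere lying over a path from $x_i$ to $x_j$ is $\pm2\pi(p_i-p_j)$. If it is a curvature form, then $p_j=p-q_j$ with $q_j\in\mathbb Z$. Adding $pV$ to $U$ gives
$$U=\frac p\beta+\sum_jq_jG_j,\qquad A_U=\sum_jq_jA_j.\tag{4.1}$$
Conversely, (2.3) and (4.1) define a connection which extends over the centres. This is because $\vartheta+A_j$ is gauge equivalent near $x_j$ to a smooth form on the base. As $M$ is simply connected, we have found all the $U(1)$ connections with $L^2$ harmonic curvature. The connection of [7] has $n=1$ and $q_1=0$.

In the Fourier mode $l$ the line bundle on the base is $E=\bigotimes_j E_j^{k_j}$, and
$$\Phi=m+\sum_jk_jG_j,\qquad m=\frac{p-l}\beta,\qquad k_j=q_j-l.\tag{4.2}$$
A bounded harmonic spinor on a punctured 4-ball extends smoothly. By (2.6), setting $\Psi=V^{1/2}\psi_L$ identifies the left-handed $L^2$ harmonic spinors in this mode with
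$$\mathcal K=\{\Psi\in L^2(H^3):\ (D+\Phi)\Psi=0\text{ off the centres},\ \Psi=O(r_j^{-1/2})\text{ at each }x_j\}.$$
Charge conjugation is parallel and anticommutes with $\sigma$. It preserves both equations in (2.6) and reverses the signs of $m$ and the $k_j$, so we may choose the sign of $m$.

We now exclude right-handed solutions. Assume $m\le0$ and $(D-\Phi)\psi_R=0$. Lichnerowicz's formula and (2.5) give
$$(D+\Phi)(D-\Phi)=\Delta+\tfrac32-\Phi^2.$$
By (3.2), the section $f=\langle\lambda,\psi_R\rangle$ of $E$ satisfies $(\Delta+1)f=(\Phi-\frac12)^2f$. Kato's inequality gives
$$(\Delta+1)|f|\ge(\Phi-\tfrac12)^2|f|.$$
Since $f$ is bounded near the centres, $(\Delta+1)|f|\ge0$ holds across them.

Let $Y(r)$ be $\sinh r$ times the mean of $|f|$ on the sphere $S_r$. Then $Y\geq0$ is convex and $Y(0)=0$, so $Y$ is non-decreasing. For large $r$,
$$Y''\ge\big((|m|+\tfrac12)^2-Ce^{-2r}\big)Y.$$
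By ODE comparison, either $f=0$ or $Y\ge ce^{(|m|+1/2)r}$ for large $r$, with $c>0$. Since $|\lambda|_X\le Ce^{r/2}$, every non-zero solution satisfies
$$\int_{S_r}|\psi_R|^2\ge c\,e^{2|m|r}\quad\text{for large }r.\tag{4.3}$$
In particular there are no right-handed $L^2$ harmonic spinors on $(M,g)$.

## 5 Harmonic Spinors

We first fix a mode with $m>0$, and set
$$I=\{i:k_i<0\},\quad J=\{j:k_j>0\},\quad N=\sum_{i\in I}|k_i|,\quad K=\sum_{j\in J}k_j.$$
Centres with $k_j=0$ are ignored in Sections 5.1 and 5.2.

### 5.1 The Spectral Curve

For $\lambda\in\mathbb C^2$ and a section $u$ of $E$, define
$$\mathcal L_\lambda u=\big(\sigma(\nabla u)-(\Phi+\tfrac12)u\big)\lambda.\tag{5.1}$$
Using (2.5), (3.2) and $\sigma_a\sigma(v)\sigma_a=-\sigma(v)$, we find
$$(D+\Phi)\mathcal L_\lambda u=\big(\Delta u+u-(\Phi-\tfrac12)^2u\big)\lambda.\tag{5.2}$$
Suppose that $u$ depends on $\lambda$ in such a way that $\mathcal L_\lambda u$ does not. Then the left-hand side of (5.2) is proportional to two independent spinors, so it vanishes. We will construct such $u$.

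The space of oriented geodesics is
$$Z=\{([\lambda],[\mu])\in P^1\times P^1:\lambda^\dagger\mu\ne0\}.$$
A point of $Z$ represents the geodesic $\{X:X\lambda\parallel\mu\}$, oriented by increasing $|\lambda|_X$. Its unit tangent $T$ satisfies $\sigma(T)\lambda=-\lambda$. The geodesics through $x$ form the rational curve $C_x=\{([\lambda],[X\lambda])\}$. The curve $C_j=C_{x_j}$ is the zero set of
$$w_j=\det(X_j^{-1}\mu,\lambda).$$
Any two such curves meet transversally at two points.

For real $a,b$ with $a+b\in\mathbb Z$, let $\mathcal O(a,b)$ be the following line bundle on $Z$. Its local sections are holomorphic functions $F(\lambda,\mu)$, defined for $\operatorname{Re}\lambda^\dagger\mu>0$, with
$$F(t\lambda,t\mu)=t^{a+b}F,\qquad \mu\cdot\partial_\mu F=bF.$$
It has degree $a+b$ on each $C_x$.

Expand $\lambda=\lambda_j^+e_j^++\lambda_j^-e_j^-$ and define sections of $E_j$ and $E_j^{-1}$ by
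$$s_j=(1-e^{-2r_j})^{1/2}\lambda_j^-,\qquad \tilde s_j=e^{r_j}(1-e^{-2r_j})^{1/2}\lambda_j^+ .\tag{5.3}$$
Their product is $w_j(\lambda,X\lambda)$. The section $s_j$ vanishes when the geodesic through $x$ labelled by $\lambda$ meets $x_j$ before $x$. The section $\tilde s_j$ vanishes when it meets $x_j$ after $x$.

Say that $u$ has weight $\nu$ if $\sigma(\nabla u)\lambda=\nu u\lambda$. Weights add under multiplication. By Appendix A, the weights of $F(\lambda,X\lambda)$, $s_j$ and $\tilde s_j$ are $-b$, $G_j$ and $-1-G_j$. From now on take
$$a=N+m-\tfrac12,\qquad b=K-m-\tfrac12,\qquad\mathcal R=\prod_{i\in I}s_i^{-|k_i|}\prod_{j\in J}\tilde s_j^{-k_j}.$$
For every local section $F$ of $\mathcal O(a,b)$, the product $\mathcal RF(\lambda,X\lambda)$ is then a section of $E$ of degree $-1$ in $\lambda$, and
$$\mathcal L_\lambda\big(\mathcal RF(\lambda,X\lambda)\big)=0.\tag{5.4}$$

The spectral curve is the divisor
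$$S=\sum_{i\in I}|k_i|\,C_i.$$
The centres in $J$ enter through an ideal sheaf $\mathcal I$. For a geodesic $\gamma$ and a point $x\in\gamma$, define two products:

- $W^-_x$ is the product of the $w_i^{|k_i|}$, $i\in I$, with $x_i$ on $\gamma$ at or before $x$;
- $W_x^+$ is the product of the $w_j^{k_j}$, $j\in J$, with $x_j$ on $\gamma$ at or after $x$.

The stalk $\mathcal I_\gamma$ is generated by the products $W_x^-W_x^+$, as $x$ runs over the points of $\gamma$ other than centres. It contains the local equation of $S$. It is the whole local ring unless a centre in $I$ precedes a centre in $J$ along $\gamma$. Our spectral data are the elements of
$$\mathcal S=\{F\in H^0(S,\mathcal O(a,b)):\text{the local representatives of }F\text{ lie in }\mathcal I\,\mathcal O(a,b)\}.$$

To estimate $\dim\mathcal S$, filter $\mathcal O(a,b)|_S$ by successive products of the $N$ factors defining $S$. The quotients are line bundles on rational curves, of degrees $N+K-1-2c$ for $0\le c<N$. Therefore $\chi(S,\mathcal O(a,b))=N(K+1)$.

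Next let $\mathcal I'_\gamma$ be the ideal obtained by forgetting the first centre on $\gamma$. If that centre is in $J$, then $\mathcal I_\gamma=\mathcal I_\gamma'$. If it is $x_i$ with $i\in I$, then
$$\mathcal I_\gamma=(W)+w_i^{|k_i|}\mathcal I'_\gamma,$$
where $W$ is the product of the $w_j^{k_j}$, $j\in J$, over the centres on $\gamma$. The colength then exceeds that of $\mathcal I'_\gamma$ by at most the colength of $(W,w_i^{|k_i|})$. By transversality this is $|k_i|\sum k_j$, summed over the same $j$. Each pair $(i,j)\in I\times J$ contributes on exactly one oriented geodesic, so $\mathcal I$ has total colength at most $NK$. It follows that
$$\dim\mathcal S\ge N(K+1)-NK=N.\tag{5.5}$$

### 5.2 Explicit Determination of the Harmonic Spinors

Let $H^\circ\subset H^3$ be the complement of the centres and of the geodesics through pairs of centres. For $F\in\mathcal S$ and $x\in H^\circ$, set
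$$\boxed{\;\Psi_F=\mathcal L_\lambda u_F,\qquad u_F(x,\lambda)=\sum_{i\in I}\ \operatorname*{Res}_{\lambda'=e_i^+(x)}\frac{\mathcal R(x,\lambda')\,F(\lambda',X\lambda')}{\det(\lambda',\lambda)}\,\det(\lambda',d\lambda').\;}\tag{5.6}$$
Thus $u_F(x,\cdot)$ is the meromorphic section of $\mathcal O(-1)$ with the same principal parts as $\mathcal RF$ at the points $[e_i^+]$, and no other poles. It does not depend on the local representatives of $F$, because $w_i/s_i$ is holomorphic. We now show that $F\mapsto\Psi_F$ maps $\mathcal S$ injectively into $\mathcal K$.

*Regularity.* Fix any $x_0\in H^3$, possibly a centre, and let $\gamma\in C_{x_0}$. Each generator of $\mathcal I_\gamma$ is divisible by $W^-_{x_0}$ or by $W^+_{x_0}$. So near $\gamma$ there is a holomorphic section $F_\gamma$, divisible by $W^+_{x_0}$ and congruent to $F$ modulo $W^-_{x_0}$.

Let $x\in H^\circ$ be near $x_0$, and let $[\lambda]$ lie in a small disc $O_\gamma\subset P^1$ about the label of $\gamma$. Among the factors of $\mathcal R$, only the $s_i$ with $w_i$ dividing $W^-_{x_0}$ and the $\tilde s_j$ with $w_j$ dividing $W^+_{x_0}$ can vanish there. The latter are cancelled by $F_\gamma$. Hence $u_F-\mathcal RF_\gamma$ is holomorphic on $O_\gamma$.

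Finitely many geodesics through $x_0$ meet another centre. Choose a finite cover of $P^1$ by discs $O_\gamma$ such that none of these geodesics lies in the closure of an overlap. Take a subordinate partition of unity $\chi_\gamma([\lambda])$ and put
$$u'=u_F-\sum_\gamma\chi_\gamma\mathcal RF_\gamma.$$
Then $u'$ is smooth in $\lambda$, and (5.4) gives $\mathcal L_\lambda u_F=\mathcal L_\lambda u'$. The left-hand side is meromorphic of degree zero in $\lambda$ and the right-hand side is smooth. So $\Psi_F$ is independent of $\lambda$, and (5.2) gives $(D+\Phi)\Psi_F=0$ on $H^\circ$.

On $O_{\gamma'}$ we have
$$\bar\partial_\lambda u'=\sum_\gamma\bar\partial\chi_\gamma\;\mathcal R\,(F_{\gamma'}-F_\gamma).\tag{5.7}$$
Only overlaps contribute. There the factors of $\mathcal R$ belonging to centres other than $x_0$ are smooth in $x$. If $x_0$ is not a centre, (5.7) is therefore smooth in $x$ near $x_0$. Since $\bar\partial$ is invertible on $\mathcal O(-1)$, the same is true of $u'$ and $\Psi_F$.

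If $x_0=x_j$ is a centre, then $F_{\gamma'}-F_\gamma$ is divisible by $w_j^{|k_j|}$. Consequently (5.7) is a smooth multiple of $\tilde s_j^{|k_j|}$ or of $s_j^{k_j}$. Inverting $\bar\partial$ gives $u'=O(r_j^{|k_j|/2})$ and $\nabla u'=O(r_j^{|k_j|/2-1})$. Thus
$$\Psi_F=O(r_j^{|k_j|/2-1}),\tag{5.8}$$
which is in particular $O(r_j^{-1/2})$.

*Decay.* Let $\hat X$ approach a boundary point with kernel $[\kappa]$. The sections $s_j$ and $\tilde s_j/\operatorname{tr}X$ extend smoothly to the boundary. All the $[e_j^-]$ tend to $[\kappa]$, while the $[e_i^+]$ tend to points different from $[\kappa]$. The residues in (5.6) can therefore be computed on fixed small circles about those points.

On these circles $F(\lambda',X\lambda')=(\operatorname{tr}X)^bF(\lambda',\hat X\lambda')$. So, for $[\lambda]$ near $[\kappa]$, $u_F$ is $(\operatorname{tr}X)^{b-K}$ times a section smooth up to the boundary. For such $\lambda$ with $\lambda^\dagger\lambda=1$,
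$$|u_F|+|\nabla u_F|\le Ce^{-(m+1/2)r}.\tag{5.9}$$
At each point we may evaluate $\Psi_F$ using the eigenvector of $X$ with eigenvalue $e^{-r}$. It is near $[\kappa]$ and has $|\lambda|_X=e^{-r/2}$. Hence
$$|\Psi_F|\le Ce^{-(m+1)r}\tag{5.10}$$
for large $r$. As $m>0$, we have $\Psi_F\in\mathcal K$.

*Injectivity.* Suppose $\Psi_F=0$. The inner product of (5.1) with $\lambda$ gives
$$\nabla_Tu_F+(\Phi+\tfrac12)u_F=0$$
along the geodesics labelled by $\lambda$. On a generic such geodesic, a non-zero solution grows towards the initial endpoint. That endpoint has kernel $[\lambda]$, so this contradicts (5.9). Hence $u_F=0$.

It follows that $F|_{C_x}$ vanishes to order $|k_i|$ at $[e_i^+(x)]$ for all $x\in H^\circ$. The curves $C_x$ are transversal to $C_i$ and pass through its generic point. Thus $F$ is divisible by each $w_i^{|k_i|}$, that is, $F=0$ in $\mathcal S$.

### 5.3 Counting the Solutions

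We now prove that $\dim\mathcal K\le N$. Fix a finite-dimensional subspace $\mathcal K_0\subset\mathcal K$.

In upper half-space coordinates $(z,y)$, the height $y$ is a multiple of $(\lambda^\dagger X\lambda)^{-1}$, where $[\lambda]$ labels the point at infinity. The mean of $(\lambda^\dagger X\lambda)^{-2}$ over $\lambda^\dagger\lambda=1$ equals one for every $X$. By Fubini's theorem we can choose $[\lambda]$ so that $y\Psi\in L^2(H^3)$ for all $\Psi\in\mathcal K_0$. We can also require the centres $x_j=(z_j,y_j)$ to have distinct $z_j$.

The spinor $\xi=\Psi/y$ then satisfies
$$\int(y+y^{-1})|\xi|^2\,d^2z\,dy<\infty.\tag{5.11}$$
Elliptic estimates on unit balls show that $\Psi$ is bounded away from the centres. Put $\delta_1=\nabla_y-\Phi/y$ and $\delta_2=2\nabla_{\bar z}$. These operators commute by (2.5). With Euclidean adjoints, the Dirac equation becomes
$$\delta_1\xi_2=\delta_2\xi_1,\qquad\delta_1^*\xi_1+\delta_2^*\xi_2=0.\tag{5.12}$$

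Let $\mathcal P(y,y')$ be the propagator of $\delta_1$ along a vertical line. Its modulus is $\exp(-\int_y^{y'}\Phi\,dt/t)$. The integral of $G_j$ along a geodesic at distance $d_j$ from $x_j$ is $\log\coth d_j$, and here $\sinh d_j=|z-z_j|/y_j$. So for $y<y'$,
$$|\mathcal P(y,y')|\le (y/y')^m\prod_{i\in I}(\coth d_i)^{|k_i|}.\tag{5.13}$$
If both heights lie below a fixed $y_0<\min y_j$, or above a fixed $y_1>\max y_j$, the product can be replaced by a constant. Away from the vertical half-lines below the centres, define
$$\phi(z,y)=-\int_y^\infty\mathcal P(y,y')\,\xi_1(z,y')\,dy'.\tag{5.14}$$
Then $\delta_1\phi=\xi_1$. The first equation in (5.12) gives $\delta_2\phi=\xi_2$ distributionally, because $\mathcal P(y,y')\xi_2(y')\to0$ as $y'\to\infty$. By ellipticity $\phi$ is smooth.

The function $r_j^{-1/2}$ is uniformly integrable along vertical segments. Hence (5.13) gives
$$\phi(z,y_0)=O\big(|z-z_j|^{-\max(-k_j,0)}\big).$$
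Since $\delta_2\phi=\xi_2$ is smooth at height $y_0$, $\phi(\cdot,y_0)$ is smooth apart from poles of order at most $|k_i|$ at the $z_i$, $i\in I$. The principal parts define a linear map $\mathcal K_0\to\mathbb C^N$. We claim that it is injective.

Suppose that the principal parts vanish. Integrating $\delta_1\phi=\xi_1$ from height $y_0$ shows that $\phi$ is smooth away from the centres. It is also bounded near each centre. If $k_j\ge0$ this follows from (5.13) and (5.14). If $k_j<0$ we integrate upwards from $y_0$, since the propagator is bounded in that direction near $z_j$.

Write $\|\cdot\|_y$ for the norm in $L^2(\mathbb C)$ at height $y$. The Cauchy-Schwarz inequality gives
$$\int_y^\infty(y/y')^m\|\xi\|_{y'}\,dy'\le\Big(\frac1{2m}\int_0^\infty y'\|\xi\|_{y'}^2\,dy'\Big)^{1/2}.$$
Use (5.14) outside small discs about the $z_j$ and above $y_1$, and integrate from $y_0$ inside the discs. We obtain $\sup_y\|\phi\|_y<\infty$.

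Now pair $\xi=(\delta_1\phi,\delta_2\phi)$ with $\chi\xi$, where $\chi$ is a cut-off. The second equation in (5.12) gives
$$\int\chi|\xi|^2\le C\int|d\chi|\,|\xi|\,|\phi|.$$
Cutting off at distance $\epsilon$ from a centre costs $O(\epsilon^{3/2})$. At bounded heights, the cost of cutting off at large $|z|$ tends to zero because $\xi$ and $\phi$ are $L^2$. Cutting off between heights $t$ and $2t$ costs at most
$$C\Big(\int_t^{2t}\|\xi\|_y^2\,\frac{dy}y\Big)^{1/2},$$
which by (5.11) tends to zero as $t\to0$ or $t\to\infty$. Therefore $\xi=0$.

This proves $\dim\mathcal K\le N$. Together with (5.5) and Section 5.2, it shows that $F\mapsto\Psi_F$ is an isomorphism and that both spaces have dimension $N$. For $m<0$, charge conjugation gives $\dim\mathcal K=K$.

It remains to consider $m=0$. In the Poincaré ball write $h=\varrho^{-2}dx^2$, where $\varrho=(1-|x|^2)/2$. Let $D_0$ be the Euclidean Dirac operator twisted by $A$. For $\xi=\Psi/\varrho$ we have
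$$(D_0+\Phi/\varrho)\xi=0,\qquad\int|\xi|^2\varrho^{-1}\,d^3x<\infty.$$
The coefficients extend smoothly across the boundary, since $\Phi=O(\varrho^2)$. The integral bound gives $\epsilon^{-1}\int_{\varrho<\epsilon}|\xi|\to0$. The extension of $\xi$ by zero is therefore a weak solution. Unique continuation for Dirac operators gives $\xi=0$.

Finally we sum over $l$, using (4.2). The centre $x_j$ contributes $l-q_j$ solutions when $q_j<l<p$, and $q_j-l$ solutions when $p<l<q_j$. In summary:

**Theorem 1.** *Let $\beta>0$, let the centres be any distinct points, and let $\mathcal A$ be any $U(1)$ connection on $(M,g)$ with $L^2$ harmonic curvature. All $L^2$ harmonic spinors are left-handed, and they form a space of dimension (1.1). In a mode with $l<p$ they are exactly the spinors $V^{-1/2}\Psi_F\,e^{-il\tau}$ with $F\in\mathcal S$. Modes with $l>p$ are obtained by charge conjugation, and a mode with $l=p$ has no solutions.*

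### 5.4 The Linear System

Choose a generic basis of $\mathbb C^2$, write $\lambda=(\lambda_0,\lambda_1)$, and put
$$t_i=(X_i^{-1}\mu)_0/\lambda_0,\qquad t_i'=(X_i^{-1}\mu)_1/\lambda_1=t_i-\frac{w_i}{\lambda_0\lambda_1}.$$
Expanding in $w_i/t_i'$ near $\lambda_0=0$, we see that on $|k_i|C_i$ every section has the form
$$F=t_i^{\,b}\sum_{c=0}^{|k_i|-1}P_{ic}(\lambda)\Big(\frac{w_i}{\lambda_0t_i}\Big)^c.$$
Here $P_{ic}$ is a homogeneous polynomial of degree $N+K-1-c$. Membership of $\mathcal S$ means that these expressions are regular at $\lambda_0=0$, and that they come from one germ in $\mathcal I$ at each intersection of the curves $C_j$. These are finitely many linear conditions on the coefficients of the $P_{ic}$.

For example, suppose $k_i=-1$ for all $i\in I$ and no three centres are collinear. Let $d_{ij}$ be the distance from $x_i$ to $x_j$, and set $\lambda_{ij}=e_i^+(x_j)$. The polynomials $P_i(\lambda)=F(\lambda,X_i\lambda)$ must vanish to order $k_j$ at $\lambda_{ij}$ for $j\in J$, and must satisfy
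$$P_{i'}(\lambda_{ii'})=e^{b\,d_{ii'}}P_i(\lambda_{ii'})\qquad(i\neq i'\in I).$$
The residues give
$$u_F=\sum_{i\in I}\frac{e^{br_i}P_i(e_i^+)}{s_i(\lambda)\prod_{i'\in I\setminus\{i\}}s_{i'}(e_i^+)\prod_{j\in J}\tilde s_j(e_i^+)^{k_j}}.\tag{5.15}$$
This is the hyperbolic counterpart of the formula in [15].

For one centre with $k_1=-1$, we obtain
$$\Psi_F\propto e^{br_1}(1-e^{-2r_1})^{-1/2}e_1^-.$$
After multiplication by $\Lambda^{-3/2}V^{-1/2}$, this is the $SU(2)$ singlet of [7].

For two centres with $k_1=k_2=-1$, take $X_1^{-1}X_2=\operatorname{diag}(e^d,e^{-d})$ with $d>0$. The general solution is
$$P_1=c_0\lambda_0+e^{bd}c_1\lambda_1,\qquad P_2=e^{bd}c_0\lambda_0+c_1\lambda_1 .$$
If $p_1=p_2\in(1,2]$, these solutions give the whole kernel.

### 5.5 The Edge-cone Metrics

Harmonic spinors of $\hat g$ have the form $\Lambda^{-3/2}\psi$, with $\psi$ harmonic for $g$. They are $L^2$ for $\hat g$ exactly when
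$$\int_Me^{-r}|\psi|^2\,\mathrm{vol}<\infty.\tag{5.16}$$
This is weaker than square-integrability for $g$.

Suppose first that $|m|\ge1/2$. By (4.3), no non-zero right-handed solution satisfies (5.16). For a left-handed one we may assume $m>0$. Set
$$\mathcal E(r)=\int_{S_r}|\Psi|^2,\qquad Q(r)=-\int_{S_r}\langle\Psi,\sigma(\partial_r)\Psi\rangle.$$
The Dirac equation gives $\operatorname{div}\langle\Psi,\sigma\Psi\rangle=-2\Phi|\Psi|^2$. Hence, for large $r$,
$$|Q|\le\mathcal E,\qquad Q'\ge(2m-Ce^{-2r})\,\mathcal E.\tag{5.17}$$
If $Q$ is positive at some large radius, then $\mathcal E\ge Q\ge ce^{2mr}$, contradicting (5.16). Otherwise (5.17) gives $\int^\infty\mathcal E<\infty$, so $\Psi\in\mathcal K$. Thus no new solutions occur in this mode.

Now suppose $|m|<1/2$. Since (5.16) does not depend on $\Lambda$, take $\Lambda=\varrho$. Let $\mathcal D_{\min}\subset\mathcal D_{\max}$ be the minimal and maximal extensions of the Dirac operator of $\hat g$ in this mode. Near the boundary, and up to bounded powers of $V$, this operator is $D_0\pm\Phi/\varrho$ acting on Euclidean $L^2$.

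Hardy's inequality in the ball gives $\|\xi/\varrho\|\le2\|\nabla\xi\|+C\|\xi\|$. So for $\xi$ compactly supported in an open collar,
$$\|(D_0\pm\Phi/\varrho)\xi\|\ge(1-2|m|)\|\nabla\xi\|-C\|\xi\|.$$
By interior elliptic estimates and Rellich's theorem, $\mathcal D_{\min}$ has closed range. That range is $(\ker\mathcal D_{\max})^\perp$. If $\ker\mathcal D_{\max}$ were finite-dimensional, then so would be the quotient of the two domains. The boundary form in Green's formula would then have finite rank.

Take spinors $\zeta,\zeta'$, smooth up to the boundary and supported near it. Require both to lie in the $+1$ eigenspace of Clifford multiplication by the outward radial unit vector. Since $d\varrho=-|x|\,d|x|$, the leading terms cancel in
$$(D_0+\Phi/\varrho)(\varrho^m\zeta)=O(\varrho^m),\qquad(D_0-\Phi/\varrho)(\varrho^{-m}\zeta')=O(\varrho^{-m}).$$
As $|m|<1/2$, both $\varrho^m\zeta$ and $\varrho^{-m}\zeta'$ lie in the maximal domain. Their boundary pairing is a non-zero multiple of $\int_{S^2}\langle\zeta',\zeta\rangle$, which has infinite rank. Hence $\ker\mathcal D_{\max}$ is infinite-dimensional.

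By (4.2), a mode with $|m|<1/2$ exists exactly when $\operatorname{dist}(p,\mathbb Z)<\beta/2$. We have proved:

**Theorem 2.** *If $\operatorname{dist}(p,\mathbb Z)\ge\beta/2$, the $L^2$ harmonic spinors of $(M,\hat g)$ are the spinors of Theorem 1 multiplied by $\Lambda^{-3/2}$. If $\operatorname{dist}(p,\mathbb Z)<\beta/2$, they form an infinite-dimensional space.*

The theorem also covers the Einstein metric with $n=1$ and $\beta=2$. Its conformal factor has a pole $1/r_1$ at the centre. This does not change the kernel, since the pole is integrable and $L^2$ point singularities are removable in dimension four.

For $n=1$ and $\beta>0$, the count in [7] is $\frac12[|p|+\beta/2]([|p|+\beta/2]+1)$. It agrees with (1.1) in the first case of Theorem 2. In the second case, which includes $p=0$ and every $p$ when $\beta>1$, the list in [7] is incomplete. Its ansatz omits the sectors in which the two components of a Weyl spinor are coupled. Its vanishing argument also assumes that the boundary term at $\Sigma$ is zero.

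We can compare our count with the twisted form of the edge index formula of [2], proposed in [7] for $\beta\le1$ and $p\in\mathbb Z+\frac12$. Equation (2.4) and the divergence theorem give $\int\mathcal F\wedge\mathcal F=4\pi^2\sum p_j^2$. Let $\Omega$ be the Riemann curvature. Theorem 2.2 of [4] gives
$$\frac1{192\pi^2}\int\operatorname{Tr}\Omega^2=-\frac n8+\frac n{24}(1-\beta^2).$$
Therefore
$$\frac1{192\pi^2}\int\operatorname{Tr}\Omega^2+\frac1{8\pi^2}\int\mathcal F\wedge\mathcal F+\frac{\beta^2-1}{24}[\Sigma]^2=\sum_j\Big(\frac{p_j^2}2-\frac18\Big).$$
This equals (1.1), so the proposed formula holds on the whole family.

### 5.6 The Multi-Taub-NUT Metrics

Now let $h$ be Euclidean and $G_j=1/(2r_j)$. Then (2.1) and (3.1) give the Ricci-flat multi-Taub-NUT metric. We use the connection (4.1) with $p\notin\mathbb Z$, so that $m\ne0$ in every mode. A right-handed solution satisfies $\Delta\psi_R=\Phi^2\psi_R$. Its norm is subharmonic, and so vanishes if it is $L^2$.

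Represent $x$ by a traceless Hermitian matrix $X$, with $\sigma=-dX$, and take $m>0$. Make the following replacements.

- Define $\mathcal L_\lambda u=(\sigma(\nabla u)-\Phi u)\lambda$. The right-hand side of (5.2) becomes $(\Delta u-\Phi^2u)\lambda$.
- Take $Z=TP^1$, the space of pairs $(\lambda,\mu)$ with $\lambda\neq0$, modulo $(\lambda,\mu)\sim(t\lambda,t\mu+t'\lambda)$.
- Let $F$ have total degree $N+K-1$ and satisfy $F(\lambda,\mu+t\lambda)=e^{-mt}F(\lambda,\mu)$.
- Let $e_j^\pm$ be the eigenvectors of $X-X_j$ with eigenvalues $\pm r_j$, and set
$$w_j=\det(\mu-X_j\lambda,\lambda),\qquad s_j=\sqrt{2r_j}\,\lambda_j^-,\qquad\tilde s_j=\sqrt{2r_j}\,\lambda_j^+.$$

By Appendix A, the weights of $F$, $s_j$ and $\tilde s_j$ are $m$, $G_j$ and $-G_j$. Thus (5.4) holds again. The bound (5.5) and the regularity argument are unchanged. Only the two estimates at infinity need a new proof.

For the decay, let $X/r$ tend to a matrix with unit eigenvectors $e^\pm$. All the $[e_j^\pm]$ tend to $[e^\pm]$. Over a small disc about $[e^+]$, Weierstrass division represents $F$ as
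$$\exp\big(-m\langle e^+,\mu\rangle/\langle e^+,\lambda\rangle\big)$$
times a polynomial in $\det(\mu,\lambda)$, with coefficients holomorphic in $\lambda$. On the boundary of the disc, with $\mu=X\lambda$, the exponent has real part at most $-mr/2$ for $X/r$ near its limit. So $u_F$ and $\nabla u_F$ decay exponentially for $[\lambda]$ near $[e^-]$. As before, this gives $\Psi_F\in\mathcal K$ and injectivity.

For the upper bound, the flux identity gives $Q'\ge m\mathcal E\ge m|Q|$ for large $r$. For an $L^2$ solution this forces $Q\le0$ and $\int_r^\infty\mathcal E\le Ce^{-mr}$. By elliptic estimates $\Psi$ decays exponentially. Repeat Section 5.3 with $\xi=\Psi$, $y\in\mathbb R$ and $\delta_1=\nabla_y-\Phi$. In (5.13), the factor $(y/y')^m$ becomes $e^{-m(y'-y)}$ times a polynomial bound, and the singularities $|z-z_i|^{-|k_i|}$ are the same. If the $N$ polar coefficients vanish, $\phi$ is bounded near the centres and decays exponentially. Integration by parts then gives $\Psi=0$.

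**Theorem 3.** *With these replacements, the conclusions of Theorem 1 hold on every multi-Taub-NUT space, for the connection (4.1) with $p\notin\mathbb Z$.*

## 6 Conclusions

We have extended the explicit determination of harmonic spinors from one centre to any number of centres. In each Fourier mode the kernel is isomorphic, through (5.6), to a space of sections over a spectral curve. Multiple charges make the curve non-reduced, and charges of the opposite sign impose the ideal $\mathcal I$. In the flat case this gives the solutions for the configurations left to a limiting process in [15], and proves that they are complete.

For the edge-cone metrics, these solutions exhaust the $L^2$ kernel precisely when $\operatorname{dist}(p,\mathbb Z)\ge\beta/2$. We have not parametrised the infinite-dimensional kernel that occurs otherwise. We have also not treated multi-Taub-NUT spaces with $p\in\mathbb Z$, where one Fourier mode has $m=0$ and the estimates of Section 5.6 do not apply.

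## Appendix A Weights

By $SL(2,\mathbb C)$ covariance it is enough to find the weight of $F(\lambda,X\lambda)$ at $X=1$. With $\boldsymbol\sigma_a$ the Pauli matrices, the identity $\sum_a(\boldsymbol\sigma_a)_{ij}(\boldsymbol\sigma_a)_{kl}=2\delta_{il}\delta_{jk}-\delta_{ij}\delta_{kl}$ gives
$$\sigma(dF)\lambda=-\sum_a(\partial_\mu F\cdot\boldsymbol\sigma_a\lambda)\,\boldsymbol\sigma_a\lambda=-(\lambda\cdot\partial_\mu F)\lambda.$$
At $\mu=\lambda$ this is $-bF\lambda$. In the flat case the same formula holds at every point and gives $mF\lambda$.

For $s_j$, take $X_j=1$ and work near $X=\operatorname{diag}(e^r,e^{-r})$. To first order in a complex angle $\theta$, we have $e^+=(1,\theta)$ and $e^-=(-\bar\theta,1)$. At $\theta=0$,
$$h=dr^2+4\sinh^2r\,|d\theta|^2,\qquad\sigma(df)=-\begin{pmatrix}f_r&e^{-r}f_\theta/\sinh r\\ e^rf_{\bar\theta}/\sinh r&-f_r\end{pmatrix}.$$
There $A_j=0$ and $i\,dA_j=d\theta\wedge d\bar\theta$. The condition $\sigma_1\sigma_2\sigma_3=i$ makes $(r,\operatorname{Re}\theta,\operatorname{Im}\theta)$ negatively oriented. Hence
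$$*dA_j=\frac{dr}{2\sinh^2r}=-dG_j.$$

Write $s_j=\rho(r)(\lambda_1-\theta\lambda_0)$, with $\rho=(1-e^{-2r})^{1/2}$. Since $\rho'=G_j\rho$ and $e^{-r}/\sinh r=2G_j$,
$$\sigma(\nabla s_j)\lambda=\lambda_1\begin{pmatrix}(2G_j\rho-\rho')\lambda_0\\ \rho'\lambda_1\end{pmatrix}=G_js_j\lambda.$$
The section $w_j$ has weight $-1$, so $\tilde s_j=w_j/s_j$ has weight $-1-G_j$.

In the flat case, replace $\sinh r$ by $r$, the factors $e^{\pm r}$ in $\sigma(df)$ by one, and $\rho$ by $\sqrt{2r}$. The same calculation applies, and $w_j$ has weight zero.
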